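# On the Kernelization Complexity of Subset Odd Cycle Transversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Subset Odd Cycle Transversal we are given a graph $G$, a vertex set $S$ and an integer $k$, and must hit all odd cycles through $S$ with at most $k$ vertices. The problem generalizes Odd Cycle Transversal and Subset Feedback Vertex Set. Both have polynomial kernels, but none was known for their common generalization. We give a randomized polynomial kernel with one-sided error. We also obtain a randomized $2^{O(k\log k)}n^{O(1)}$-time algorithm; the previous parameter dependence was $2^{O(k^3\log k)}$. Both results hold for every problem that asks to delete $k$ variables of a permutation CSP over a fixed domain so that each remaining block is satisfiable. Our approach builds on that of Jansen and Roy for Multiway Near-Separator. A 1-redundant solution controls the block structure of the input, and a pushing lemma moves a solution onto a separator from which it may omit several vertices. We turn this pushing lemma into a test that can be evaluated with representative sets.

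## 1 Introduction

Cycle-hitting problems have been a steady source of kernelization techniques. Feedback Vertex Set has a quadratic kernel [16]. Kratsch and Wahlström [10, 11] introduced matroid methods to obtain a randomized polynomial kernel for Odd Cycle Transversal, which Koana and Kumabe [9] recently derandomized. Hols and Kratsch [6] used these methods to give a randomized polynomial kernel for Subset Feedback Vertex Set. We study the common generalization of these problems.

> **Subset Odd Cycle Transversal (Subset OCT)**  **Parameter:** $k$
> **Input:** A graph $G$, a set $S\subseteq V(G)$, and an integer $k$.
> **Question:** Is there a set $X\subseteq V(G)$ with $|X|\le k$ such that no odd cycle of $G-X$ meets $S$?

Kakimura, Kawarabayashi and Kobayashi [8] proved that the problem is fixed-parameter tractable. Lokshtanov, Misra, Ramanujan and Saurabh [12] solved it in time $2^{O(k^3\log k)}n^{O(1)}$. Marx, Misra, Neuen and Tale [15] pointed out that no polynomial kernel is known.

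Subset OCT is a near-separation problem. A vertex of $S$ may stay connected to an odd cycle, provided that no block contains both. A solution therefore deletes only part of the border between the bipartite and the $S$-free portions of the graph, and the rest of the border survives as cutvertices.

It is convenient to work in a more general setting. Fix an integer $d\ge2$. A *constraint graph* is a simple graph in which every edge has a nonempty set of *labels*. A label assigns a value in $[d]$ to each end of the edge, and distinct labels of an edge differ at both ends. A *section* of a subgraph $J$ is a map $V(J)\to[d]$ that restricts to a label on every edge of $J$. An *obstruction* is a 2-connected subgraph without a section. A vertex set is a *solution* if it meets all obstructions.

> **Block CSP Deletion**  **Parameter:** $k$
> **Input:** A constraint graph $G$ over $[d]$ and an integer $k$.
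> **Question:** Is there a solution of size at most $k$?

This is the basic form, without size constraints, of 2Conn Perm CSP Vertex Deletion from [15].

#### Our results

**Theorem 1.1.** *Subset OCT has a randomized polynomial kernel and can be solved in randomized time $2^{O(k\log k)}n^{O(1)}$.*

All our algorithms err only on YES-instances, and with probability at most $2^{-n}$. Theorem 1.1 follows from the next theorem, which also covers Subset Group Feedback Vertex Set over every fixed finite group.

**Theorem 1.2.** *For every fixed $d$, Block CSP Deletion has a randomized polynomial kernel and can be solved in randomized time $2^{O(k\log k)}n^{O(1)}$.*

We start from the pushing lemma of Jansen and Roy [7] for Multiway Near-Separator. They complete a solution to a separator by adding one cutvertex, push the separator, and then omit one vertex again. We push across many cutvertices at once and show that enough vertices of the new separator can be omitted. If a vertex cannot be passed in this way, then it receives two disjoint paths in a certain flow network for each of the $d$ values. Almost every other vertex receives at most one path for some value. Representative sets detect this difference.

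The networks must have few sources, and for this we first simplify the block structure. As in [7], a solution $T$ is *1-redundant* if $T\setminus\{z\}$ is a solution for every $z$. A *patch* of $G-T$ is a single vertex, or a connected union of blocks of $G-T$ that has a section. A quantity is *small* if it is bounded by a polynomial in $k+\log n$ that depends only on $d$.

**Theorem 1.3.** *There is a polynomial-time algorithm that either decides an instance of Block CSP Deletion or outputs an equivalent instance $(G,k)$, with no more vertices and no larger parameter, and a set $T$ such that:*

1. *for some $\Delta=O((k+1)^2)$ and every $Y\subseteq V(G)$, the graph $G-Y$ has at most $\Delta(|Y|+1)$ components;*
2. *$T$ is a small 1-redundant solution;*
3. *the vertices of $G-T$ are covered by a small number of patches.*

Jansen and Roy obtain 1-redundancy from approximate solutions that avoid a given vertex. We take the same route, but need a different approximation algorithm.

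**Theorem 1.4.** *There is a polynomial-time algorithm that, given $(G,k)$ and optionally a vertex $z$, either finds a solution of size $O((k+1)^2\log^2 n)$ avoiding $z$, or correctly reports that no solution of size at most $k$ avoids $z$.*

#### Related work

Marking by representative sets in gammoids, sink copies, and the removal of one irrelevant vertex at a time are due to Kratsch and Wahlström [11]. The counting argument in our pushing lemma is related to the replacement lemma of Hols and Kratsch [6]. In their setting the connections that survive between the parts of a solution are special edges given in the input. In ours they are unknown cutvertices.

Our rules for chains of blocks and for redundant components are modelled on those of [7]. Redundant solutions were used earlier by Agrawal et al. [1], and sets that avoid a given vertex appear in [16]. The weight-doubling method is standard; see [3].

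On planar and minor-free graphs, Block CSP Deletion can be solved in time $n^{O(\sqrt k)}$ [2, 15].

#### Organization

After the preliminaries, Section 3 proves Theorems 1.1 and 1.2, assuming Theorem 1.3 and Lemma 2.3. Section 4 proves that lemma and Theorem 1.4. Section 5 proves Theorem 1.3. Statements marked (★) are proved in the appendix.

## 2 Preliminaries

**Graphs.** We follow Diestel [4]. A *block* is a maximal 2-connected subgraph or a bridge. The *block forest* is the incidence graph between vertices and blocks. Any two edges of a 2-connected graph lie on a common cycle. A path between two vertices of a connected union of blocks stays in that union. A section of a connected graph is determined by its value at one vertex.

**Encoding Subset OCT.** Use the values $0,1,*$. Give every edge the labels $(0,1)$ and $(1,0)$, and add $(*,*)$ if the edge has no end in $S$. A 2-connected subgraph then has a section if and only if it is bipartite or avoids $S$. In a 2-connected non-bipartite graph every vertex lies on an odd cycle, so the two problems have the same solutions. Replacing $\{0,1\}$ by a finite group encodes Subset Group Feedback Vertex Set in the same way.

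**Links and types.** The *type* of a union of $a$–$b$ paths is the set of pairs $(\alpha(a),\alpha(b))$ over its sections $\alpha$. It is a partial bijection, possibly empty, so there are at most $2^{d^2}$ types. If $a\ne b$ are neighbors of a connected vertex set $C$, the *link* $C^{ab}$ is the union of all $a$–$b$ paths with nonempty interior contained in $C$.

A connected set $C$ is *backed up* with respect to a disjoint set $U$ if both of the following hold:

- $G[C\cup U']$ has no obstruction for any $U'\subseteq U$ with $|U'|\le1$.
- For all distinct neighbors $a,b\in U$ of $C$, there are $k+2$ unions of $a$–$b$ paths that have the type of $C^{ab}$, avoid $C$, and pairwise meet only in $a$ and $b$.

**Lemma 2.1 (★).** *Let $C$ be backed up with respect to $U$, and let $|X|\le k$. If $G-C-X$ has no obstruction, then none arises when we add $G[C]$ and its edges to $U\setminus X$.*

**Marking.** A node set $B$ of a digraph is *linked* if there are $|B|$ disjoint paths from the designated sources to $B$. The linked sets form a matroid. With $r$ sources, an $r$-row representation over a sufficiently large prime field can be computed in randomized polynomial time, with exponentially small error [14].

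Consider digraphs $H_0,\dots,H_d$, each with at most $r$ sources, and a family of *candidates*. Every candidate $\Gamma$ has two nodes $\Gamma',\Gamma''$ in each digraph. A tuple $(B_0,\dots,B_d)$ of sets of other nodes *exposes* $\Gamma$ if $B_i\cup\{\Gamma',\Gamma''\}$ is linked in $H_i$ for all $i$. The following is a form of the representative sets lemma [11, 13, 14].

**Lemma 2.2.** *Given $q$, we can mark at most $q\,r^{2d+2}$ candidates in randomized polynomial time so that, with high probability, every tuple that exposes at most $q$ candidates exposes only marked ones.*

*Proof.* Let $a_i$ represent the matroid of $H_i$. Assign to $\Gamma$ the vector $\bigotimes_i\big(a_i(\Gamma')\wedge a_i(\Gamma'')\big)$, which lies in a space of dimension at most $r^{2d+2}$. In each of $q$ rounds, mark a basis of the vectors that are still unmarked.

For linked sets $B_i$, the quotient maps by their spans induce a linear map that is nonzero exactly on the exposed candidates. If an exposed candidate stays unmarked, then every round marks another exposed candidate, so more than $q$ are exposed. ∎

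**Light witnesses.** The weight of a subgraph is the total weight of its vertices. The next lemma is proved in Section 4.

**Lemma 2.3.** *Let $J$ be a constraint graph with nonnegative vertex weights of total at most $\nu$, where $\nu\ge1$. Let $z$ be an optional vertex of weight $0$. In polynomial time we can find a set $O\not\ni z$ of at most $392\nu^2$ vertices and, for every edge $e$ of every 2-connected block $Q$ of $J-O$, a* witness*: a 2-connected subgraph of $Q$ that contains $e$, has weight at most $3d$, and whose sections are exactly the restrictions of the sections of $Q$.*

We use it in a *doubling process*. Initially every vertex other than $z$ has weight $1/n$. Each step applies Lemma 2.3, selects a witness, and doubles the weights of its vertices. After $p$ steps the total weight is at most $1+3dp$. Every vertex other than $z$ lies in at most $h:=\lceil\log_2(6dn)\rceil$ selected witnesses.

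## 3 Kernel for Block CSP Deletion

Throughout this section, $G$ and $T$ have the three properties in Theorem 1.3. We call the vertices of $T$ *terminals*. Put $c:=\Delta(|T|+k+1)$, which bounds the number of components of $G-T-X$ whenever $|X|\le k$.

Working down the rooted block forest of $G-T$, we rename the values at each non-terminal so that all sections of all blocks of $G-T$ are constant. For $\ell\in[d]$, an edge is *$\ell$-good* if either

- it lies in a block of $G-T$ that has the constant section $\ell$, or
- it joins a terminal to a non-terminal $u$ and has a label with value $\ell$ at $u$.

The *$\ell$-label* of an $\ell$-good edge is its label with value $\ell$ at its non-terminal ends. When we say that an edge carries its $\ell$-label, this includes that it is $\ell$-good.

An *$\ell$-region* is a component of the spanning subgraph of $G-T$ formed by the $\ell$-good edges. We regard $\ell$ as part of the region's data. Every patch lies in a region.

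### 3.1 Certificates and pieces

An *ear* is a path between distinct terminals with no inner terminal, or a cycle with exactly one terminal. Given $X$, an edge is *live* if it lies on an ear whose terminals are not in $X$. The ear may meet $X\setminus T$. Let $L$ be the graph formed by the live edges. A non-terminal is *live* if it belongs to $L$.

Delete $X\cap T$ and identify the remaining terminals into one vertex $t$. The live edges are then those on cycles through $t$. Looking at the blocks that contain $t$ gives the following.

**Observation 3.1.** *The following subgraphs of $G-(X\cap T)$ lie in $L$:*

1. *every 2-connected subgraph that contains a terminal or a live edge;*
2. *every path without inner terminals from a terminal or a live non-terminal to a live non-terminal.*

The algorithm maintains a set $F$ of *frozen* non-terminals, initially empty.

**Definition 3.2.** A *certificate* of size $|X|$ consists of a set $X\subseteq V(G)\setminus F$ and a choice $\lambda$ of a label for each live edge such that:

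- **(C1)** consecutive edges of every cycle of $L-X$ agree at their common vertex;
- **(C2)** all live edges at a frozen vertex agree there.

By (C1), $\lambda$ defines a section of every 2-connected subgraph of $L-X$. An obstruction in $G-X$ would contain a terminal and hence lie in $L-X$. So $X$ is a solution. Conversely, if $F=\emptyset$, every solution extends to a certificate: use a section on each block of $G-X$, and arbitrary labels on the edges at $X$.

Call two live edges related if they agree at a common vertex outside $X$. The classes of the generated equivalence relation are the *pieces*. The *vertices of a piece* are the ends of its edges that are not in $X$.

**Proposition 3.3 (★).** *A piece has a single value at each of its vertices, and distinct pieces have distinct values at a common vertex. The incidence graph between the pieces and their vertices is a forest. Every 2-connected subgraph of $L-X$ lies in one piece, and every path in $L-X$ between two vertices of a piece lies in that piece.*

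A piece is *$\ell$-loose* if it has no terminal and all its edges are $\ell$-good. Let $\lambda_\ell$ arise from $\lambda$ by giving all edges of $\ell$-loose pieces their $\ell$-label. Then $(X,\lambda_\ell)$ is a certificate whose pieces are unions of the old pieces. Consequently, all edges of its $\ell$-loose pieces carry their $\ell$-label.

**Lemma 3.4.** *Let $(X,\lambda)$ be a certificate of size at most $k$, and let $R$ be an $\ell$-region. There is a set $A_R$ of at most $k+c|T|$ vertices, independent of $\lambda$, such that:*

1. *if a live edge at $y\in V(R)\setminus(X\cup A_R)$ is not $\ell$-good, then its piece has a terminal and does not have value $\ell$ at $y$;*
2. *every piece with a vertex in $R$ is $\ell$-loose or has a vertex in $T\cup A_R$.*

*Proof.* Consider pairs $(y,e)$ where $y\in V(R)\setminus X$ and $e$ is a live edge at $y$ that is not $\ell$-good. If $e$ lies in a block $Q$ of $G-T$, its *branch* is the component of $G-T-y$ containing $Q-y$. Since $R$ is a vertex or a connected union of blocks other than $Q$, the branch avoids $R$. Hence branches at different vertices $y$ are disjoint. Put into $A_R$ the at most $k$ vertices that have a branch meeting $X$.

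To each pair $(y,e)$ at the other vertices we attach a terminal $z\notin X$ and a subgraph $J$ of $G-X$. If $e$ ends in a terminal, let $z$ be that terminal and $J=e$. Otherwise, as $e$ is live, its branch has a neighbor $z\in T\setminus X$. Let $J$ consist of $Q$ and a path from $Q-y$ through the branch to $z$. The *key* of $(y,e)$ consists of $z$ and the component of $G-T-X$ containing $y$. If a key occurs at only one vertex, add that vertex to $A_R$. There are at most $c|T|$ keys.

If $y\notin A_R$, some pair $(y',e')$ with $y'\ne y$ has the same key as $(y,e)$. Their two subgraphs, together with a $y$–$y'$ path in $G-T-X$, form a 2-connected graph containing $z$. It lies in $L-X$, hence in one piece, and $\lambda$ defines a section of it. No section of $J$ has value $\ell$ at $y$. This proves the first statement.

Now let a piece avoid $T\cup A_R$. By the first statement, its edges at any of its vertices in $R$ are $\ell$-good, and hence stay in $R$. The second statement follows by connectivity. ∎

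For a family $\mathcal R$ of regions, let $A(\mathcal R):=T\cup\bigcup_{R\in\mathcal R}A_R$. A piece is *$\mathcal R$-anchored* if it has a vertex in $A(\mathcal R)$. There are at most $d|A(\mathcal R)|$ such pieces.

### 3.2 A pushing lemma

We call $G$ *homogeneous* if every label of every edge of $G-T$ is the restriction of a section of the edge's block. In that case, an edge that has a label with value $\ell$ at a non-terminal is $\ell$-good. In this subsection we assume that $F=\emptyset$ or that $G$ is homogeneous.

A candidate will be a single edge, or the *star* of all edges at a non-terminal. For an integer $K$ and $\ell\in[d]$, the digraph $H_\ell$ has the following nodes. A node of capacity $m$ stands for $m$ twin copies.

| Node | Capacity |
|---|---|
| unfrozen non-terminal | $1$ |
| frozen vertex, or edge of $G$ | $K$ |
| *port* $(z,a)$ with $z\in T$ and $a\in[d]$ | $1$ |
| *feeder* $\{z,z'\}\subseteq T$, possibly with $z=z'$ | $K$ |
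| candidate $\Gamma$, with copies $\Gamma',\Gamma''$ | $2$ |

The sources are the ports and the feeders. The arcs are as follows.

- Every edge has arcs to its non-terminal ends and to the candidates that contain it.
- An $\ell$-good edge receives arcs from its non-terminal ends. If it has a terminal end $z$, where its $\ell$-label has value $a$, it also receives an arc from $(z,a)$.
- Any other edge receives an arc from $\{z,z'\}$ whenever it lies on an ear with terminal set $\{z,z'\}$.

The last condition is tested by a flow computation. The *nodes of a vertex* are its ports if it is a terminal, and the vertex itself otherwise.

Fix a certificate $(X,\lambda)$ of size at most $k$ and a family $\mathcal R$ of regions. A source is *off* if it involves a terminal in $X$, and *on* otherwise. For a piece $P$ of $(X,\lambda_\ell)$ we make two definitions.

- The *core* of $P$ consists of its edges that carry their $\ell$-label and have an end in an $\ell$-region of $\mathcal R$.
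- The *boundary* $\partial P$ consists of the ports with an arc to the core, and the non-terminals outside $X$ that have both an edge in the core and a live edge outside it.

A candidate is *$\ell$-sheltered* if it has a live edge and all its live edges lie in one such core. It is *sheltered* if this holds for some $\ell$.

**Lemma 3.5.**

1. *The sets $\partial P$ are pairwise disjoint and contain no frozen vertex.*
2. *$\sum_P\max\{|\partial P|-1,0\}\le2d|A(\mathcal R)|$.*
3. *Every path in $H_\ell$ from a source that is on to the core of $P$, or to a candidate sheltered by that core, meets $(X\setminus T)\cup\partial P$.*

*Proof.* (1) Core edges that receive an arc from the same port, or from the same vertex outside $X$, are related. This gives disjointness. If a frozen vertex has a core edge, then all its live edges are in that core, by (C2) and homogeneity.

(2) The ports and the vertices of $A(\mathcal R)$ contribute at most $d|A(\mathcal R)|$. Any other $u\in\partial P$ has a live edge $e$ outside the core. We claim that the piece of $e$ is $\mathcal R$-anchored and differs from $P$. If $e$ is not $\ell$-good, this is Lemma 3.4(1). Otherwise $e$ does not carry its $\ell$-label, so its piece is neither $P$ nor $\ell$-loose, and Lemma 3.4(2) applies.

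Root the incidence forest. For each $P$, all but at most one of these vertices $u$ are children of $P$, and each such child has an anchored piece as a child. These anchored pieces are all distinct, which gives the bound.

(3) By Observation 3.1, a path from a source that is on to a live edge or a live non-terminal uses only live edges. The node preceding its first core edge is thus a port, or a vertex entered through a live edge outside the core. Either way it lies in $(X\setminus T)\cup\partial P$. A path to a non-live edge of a sheltered star passes through the center, since otherwise it could be extended to the center. It enters the center through a live edge, which is in the core. ∎

**Lemma 3.6 (Pushing lemma).** *Let $(X,\lambda)$ be a minimum-size certificate with $|X|\le k$, and let $K\ge k+2d|A(\mathcal R)|+2$. For every candidate $\Gamma$ and every $\ell$, one of the following holds.*

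1. *There is a certificate $(X',\lambda')$ with $|X'|\le|X|$ in which every live edge of $\Gamma$ carries its $\ell$-label. If $\Gamma$ is the star of $v$, then also $v\notin X'$.*
2. *There is a set $B$ of non-candidate nodes such that $B\cup\{\Gamma',\Gamma''\}$ is linked in $H_\ell$, while the corresponding set for any $\ell$-sheltered candidate is not.*

*Proof.* We work with $\lambda_\ell$ and its pieces, and put $X_0:=X\setminus T$. Delete the sources that are off. For each piece $P$ with $|\partial P|\ge2$, add a node $s_P$ of capacity $|\partial P|-1$ with arcs from all of $\partial P$. Let $\Sigma$ consist of $X_0$, the copies of all nodes $s_P$, and $\Gamma',\Gamma''$. By Lemma 3.5(2), $|\Sigma|\le K$.

**Case 1: $\Sigma$ is linked.** Let $B$ consist of the sources that are off, the set $X_0$, and the nodes that precede copies of the $s_P$ on the linking paths. Then $B\cup\{\Gamma',\Gamma''\}$ is linked in $H_\ell$. The set $B$ omits at most one node of each $\partial P$. By Lemma 3.5(3), no $\ell$-sheltered candidate receives two disjoint paths that avoid $B$. So the second outcome holds.

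**Case 2: $\Sigma$ is not linked.** By Menger's theorem there is an inclusion-minimal set $W$ with $|W|<|\Sigma|$ that meets all paths from the sources to $\Sigma$. By minimality, $W$ contains all copies of a node or none. In particular, it contains no node of capacity $K$.

Let $D$ be the set of live edges that cannot be reached from the sources after deleting $W$. They are all $\ell$-good, since every other live edge receives an arc from a feeder that is on. Call $P$ *swallowed* if $s_P$ exists and is not in $W$. In that case every node of $X_0\cup\partial P$ is in $W$ or unreachable, so the core of $P$ lies in $D$.

Let $X_1$ be the set of vertices of $X_0$ that have a live edge outside $D$. A vertex outside $X$ is *buried* if it is a non-terminal and all its live edges are in $D$. Let $W^*$ consist of those nodes of unburied vertices outside $X$ that have an arc to $D$. Then $X_1\cup W^*\subseteq W$. Put
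$$\sigma:=\sum_{P\text{ swallowed}}(|\partial P|-1),\qquad \eta:=|W\cap\{\Gamma',\Gamma''\}|\in\{0,2\}.$$
The inequality $|W|<|\Sigma|$ gives
$$|X_1|+|W^*|\le|X_0|+\sigma+1-\eta.\tag{1}$$

We now choose the vertices of the separator that need not be deleted. Distribute *tokens* as follows.

- Each node of $W^*$ gives a token to its vertex.
- Each swallowed piece $P$ gives a token to each of its vertices that has no node in $\partial P$.

The *outer components* are the components of the incidence forest after the swallowed pieces are removed. In each outer component, *spare* one unburied vertex with exactly one token, if there is one. *Cut* all other unburied vertices that have a token. Let $X'$ consist of $X\cap T$, the set $X_1$, and the vertices that were cut. Let $\lambda'$ arise from $\lambda_\ell$ by giving all edges of $D$ their $\ell$-label.

**Claim 1.** *$(X',\lambda')$, restricted to the edges that are still live, is a certificate.*

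*Proof.* Since $X'\supseteq X\cap T$, no new edge becomes live. Let $E^*$ consist of $D$ and the edges of the swallowed pieces.

Consider an unburied vertex $u\notin X$. Each of its tokens records one value: $a$ for a port $(u,a)$, $\ell$ for the node $u$, or the value at $u$ of the piece that gave it. Every edge of $E^*$ at $u$ has a recorded value under $\lambda'$. For an edge of $D$, the value is recorded by a node of $W^*$. For any other edge of a swallowed piece $P$, it is recorded by the token of $P$, unless $u$ has a node in $\partial P$. That node has an arc to the core of $P$, so it lies in $W^*$ and records the value of $P$.

Hence a vertex outside $X'$ with an edge in $E^*$ is buried, spared, or in $X_0\setminus X_1$. In each case all its edges in $E^*$ agree there.

Take a cycle of $L-X'$. If it lies in $E^*$, it satisfies (C1) by the preceding paragraph. Its edges outside $E^*$ avoid $X$ and keep their labels, so it also satisfies (C1) if it has no edge in $E^*$. Otherwise, a maximal subpath outside $E^*$ lies in one outer component and has two distinct ends. Both ends are unburied and have an edge in $E^*$, so both are spared. This is impossible.

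A frozen vertex is not in $W$, so its live edges are all in $D$ or all outside $D$. Thus (C2) holds. It belongs to at most one piece. If it has a token, it therefore forms an outer component by itself and has exactly one token, so it is not cut. ◁

**Claim 2.** *Every outer component adjacent to a swallowed piece has a token.*

*Proof.* Suppose that a component without tokens contains a vertex $u$ of a swallowed piece $P$. Then $u$ has a node in $\partial P\setminus W^*$. So $u$ is buried and has a live edge $e\in D$ outside the core of $P$. This edge is $\ell$-good but does not carry its $\ell$-label under $\lambda_\ell$, so it belongs to a piece $P'\ne P$.

Since $u\notin\partial P'$ and $u$ has no token, $P'$ is not swallowed. Hence no vertex of $P'$ has a token, and every vertex of $P'$ with an edge in $D$ is buried. Starting from $e$, we find that $P'$ has no terminal and lies in $D$. So $P'$ is $\ell$-loose and $e$ carries its $\ell$-label, a contradiction. ◁

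In an outer component with $\tau\ge1$ tokens, at most $\tau-1$ vertices are cut: either one is spared, or each vertex that is cut has at least two tokens. Let $m$ be the number of outer components with a token. Let $s$ be the number of swallowed pieces, and $\iota$ the number of forest edges incident with them. Each vertex of a piece $P$ has at most one node in $\partial P$, so there are $|W^*|+\iota-(\sigma+s)$ tokens in total.

Suppose that $s\ge1$ or $W^*\ne\emptyset$. Contracting the outer components leaves a forest, so Claim 2 gives $\iota\le s+m-1$. Hence at most $|W^*|-\sigma-1$ vertices are cut, and (1) gives $|X'|\le|X|-\eta$. In the remaining case no vertex is cut, and $|X_1|\le\min\{|X_0|,\,|X_0|+1-\eta\}$.

In both cases $|X'|\le|X|$, with strict inequality if $\eta=2$. By minimality $\eta=0$, so all live edges of $\Gamma$ are in $D$. Every non-terminal of $X'$ has a live edge outside $D$. Thus the first outcome holds. ∎

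**Corollary 3.7.** *Given small $K$ and $q$, we can mark a small number of candidates so that the following holds with high probability. If, for some $(X,\lambda)$ and $\mathcal R$ as in Lemma 3.6, at most $q$ candidates with a live edge are unsheltered, then every unmarked candidate satisfies the first outcome for some $\ell$.*

*Proof.* Let $H_0$ have the feeders as sources, with an arc from $\{z,z'\}$ to every candidate that has an edge on an ear with terminal set $\{z,z'\}$. Apply Lemma 2.2 to $H_0,\dots,H_d$.

A candidate without live edges satisfies the first outcome, because a minimum-size $X$ contains no non-terminal outside $L$. Suppose that $\Gamma$ has a live edge and satisfies the second outcome for every $\ell$, with sets $B_1,\dots,B_d$. Let $B_0$ consist of the feeders that are off. The tuple $(B_0,\dots,B_d)$ exposes $\Gamma$, and it exposes only unsheltered candidates that have a live edge. So $\Gamma$ is marked. ∎

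### 3.3 Algorithm

We first show how to shelter most candidates. Given a certificate of size at most $k$, a *zone* is a connected subgraph of $G-T-X$ in which each live edge carries its $\ell$-label for some $\ell$.

**Lemma 3.8.** *For every small family of zones there is a small family $\mathcal R$ for which all live edges of these zones are sheltered. If $G$ is homogeneous, there is a small family $\mathcal R$ for which only a small number of live non-terminals have an unsheltered star.*

*Proof.* By Theorem 1.3(3), a small family $\mathcal R_0$ of regions covers all non-terminals. Let $P$ be an $\mathcal R_0$-anchored piece of $(X,\lambda)$ with a vertex $u$ in a zone $Z$, and let $\ell$ be its value at $u$. A path in $Z$ from $u$ to another vertex of $P$ is live by Observation 3.1 and lies in $P$ by Proposition 3.3. So all its edges carry their $\ell$-label. Hence all vertices of $P$ in $Z$ lie in one $\ell$-region, and $P$ has value $\ell$ at all of them. Let $\mathcal R$ consist of $\mathcal R_0$ and these regions, for all $P$ and $Z$.

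A live edge of a zone is now sheltered if its piece is $\mathcal R_0$-anchored. Otherwise, take an $\ell$-region of $\mathcal R_0$ containing one of its ends. The piece is $\ell$-loose by Lemma 3.4(2), so the edge is $\ell$-sheltered.

If $G$ is homogeneous, take the components of $G-T-X$ as zones. Since the incidence graph is a forest, at most $d|A(\mathcal R)|$ vertices belong to two $\mathcal R$-anchored pieces. Let $u\notin X$ be any other live non-terminal.

If no piece at $u$ is $\mathcal R_0$-anchored, take an $\ell$-region of $\mathcal R_0$ containing $u$. All pieces at $u$ are then $\ell$-loose. Otherwise, let $\ell$ be the value at $u$ of the anchored piece. The $\ell$-region of $u$ is in $\mathcal R$, so all other pieces at $u$ are $\ell$-loose. In both cases all live edges at $u$ carry their $\ell$-label under $\lambda_\ell$, and the star of $u$ is $\ell$-sheltered. ∎

All bounds called small are explicit polynomials. The algorithm can therefore choose $K$ and $q$ without knowing the certificate.

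**Lemma 3.9.** *In randomized polynomial time we can delete labels and enlarge $T$ so that $G$ becomes homogeneous and the properties in Theorem 1.3 still hold. With high probability, a YES-instance remains a YES-instance.*

*Proof.* Here $F=\emptyset$. An edge $e$ of a block $Q$ of $G-T$ is *slack* if it has a label that is not the restriction of a section of $Q$. *Tightening* $e$ deletes all such labels. This does not change the sections of any subgraph containing $Q$. Hence it creates no obstruction in an obstruction-free subgraph containing $Q$, and it preserves the properties in Theorem 1.3.

A *round* runs the following steps and returns to Step 1 after every tightening.

**Step 1.** Root each tree of the block forest of $G-T$ at a vertex. Let $C_y$ be the set of vertices in the subtree of a vertex $y$. Consider the lowest vertices $y$ for which $G[C_y]$ has a slack edge. Their sets $C_y$ are disjoint. If there are at most $\beta:=2^{d^2}(k+2)|T|^2$ of them, go to Step 2.

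Otherwise, for each pair of terminals and each type, reserve $k+2$ of these sets whose link has that type, or all such sets if there are fewer. Some $C_y$ is not reserved. As $T$ is 1-redundant, $C_y$ is backed up with respect to $T$. Tighten a slack edge of $G[C_y]$.

This is safe. A solution $X$ of size at most $k$ that avoids $C_y$ remains a solution. If $X$ meets $C_y$, then the graph in Lemma 2.1 has no obstruction, even after tightening. It contains $G-((X\setminus C_y)\cup\{y\})$, so there is still a solution of size at most $k$.

**Step 2.** Run the doubling process on $G-T$. In each step, with $O$ the current set from Lemma 2.3, look for a slack edge that was not chosen before and whose block in $G-T-O$ has as many sections as its block in $G-T$. The former block is 2-connected, because the edge is slack. Make the edge a candidate and select its witness. If no such edge exists, go to Step 3. As soon as there are more candidates than Corollary 3.7 can mark, apply the corollary with $q=kh$ and tighten an unmarked candidate.

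To see that this is safe, take a minimum-size certificate, of size at most $k$. The blocks of $G-T$ that avoid $X$ form a graph whose components are zones, by Observation 3.1. Keep the zones that contain a candidate. Since Step 1 did not apply, the parent of every block with a slack edge lies on one of at most $\beta$ root paths. Each such path has at most $2k$ blocks that meet $X$. So we keep at most $\beta(2k+1)$ zones.

Take the family $\mathcal R$ from Lemma 3.8 for these zones. At most $kc$ blocks of $G-T$ meet $X$. Add to $\mathcal R$ all regions that contain one of them.

We claim that a live candidate whose witness avoids $X$ is sheltered. This is clear if its block $Q$ in $G-T$ avoids $X$. Otherwise, $\lambda$ defines a section of the witness, which by the choice of the candidate is the restriction of a constant section $\ell$ of $Q$. The candidate thus carries its $\ell$-label, and its $\ell$-region is in $\mathcal R$.

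At most $kh$ witnesses meet $X$, so Corollary 3.7 applies for a small $K$. The certificate in the first outcome survives the tightening.

**Step 3.** Add $O$ and the ends of all candidates to $T$, rename the values, and end the round.

The new set $T$ is small and 1-redundant. Each old patch meets each component of the new graph $G-T$ in a patch or not at all. So the number of patches stays small.

An edge that is slack after the round was slack at the end of Step 2 and was not a candidate. Its new block therefore has more sections than its old block. A block with $d$ sections has no slack edge, so $G$ is homogeneous after at most $d$ rounds. Every tightening deletes a label, so the running time is polynomial. ∎

*Proof of Theorem 1.2.* Apply Theorem 1.3 and Lemma 3.9. Take the stars of the unfrozen non-terminals as candidates, and apply Corollary 3.7 with $K$ and $q$ chosen according to Lemma 3.8. If the star of some vertex $v$ is unmarked, freeze $v$ and repeat. By the first outcome, the existence of a certificate of size at most $k$ is preserved.

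At the end, $M:=V(G)\setminus F$ is small. We use polynomially many matroid representations, so the total error probability can be kept below $2^{-n}$. Tightening and freezing never turn a NO-instance into a YES-instance.

**The algorithm.** Test every subset of $M$ of size at most $k$. This takes time $(k+\log n)^{O(k)}n^{O(1)}$. This is polynomial if $\log n>k^2$, and it is $2^{O(k\log k)}n^{O(1)}$ otherwise.

**The kernel.** We may now assume $\log n\le k^2$, so small quantities are polynomial in $k$. Store with each edge the list of terminal sets of the ears through it. Contract each component of $G[F]$ to a vertex, keeping loops and parallel edges. Merge edges that have the same ends and the same labels, taking the union of their lists. By Theorem 1.3(1), the resulting structure $G^*$ has size $k^{O(1)}$.

We ask for a set $X\subseteq M$ of size at most $k$ and a label for each edge of $G^*$ whose list has a member disjoint from $X$. The labels must agree at every contracted vertex and along every cycle of labelled edges that avoids $X$. This question is in NP. We show that it is equivalent to the existence of a certificate of size at most $k$.

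Take a certificate. By Observation 3.1, the live vertices of a component of $G[F]$ are joined by live paths inside that component. By (C2) and homogeneity, they all have the same value. So merged live edges have the same label, and every cycle of labelled edges in $G^*-X$ other than a loop lifts to a cycle of $L-X$. This gives a valid labelling of $G^*$.

Conversely, pull a valid labelling back to the live edges of $G$. Condition (C2) holds. Two consecutive edges of a cycle of $L-X$ at a vertex of $M$ are either merged or lie on a common cycle of labelled edges in $G^*-X$. So (C1) holds as well.

Block CSP Deletion contains Odd Cycle Transversal and is therefore NP-hard. A polynomial-time reduction from the question about $G^*$ yields the kernel. ∎

*Proof of Theorem 1.1.* Encode the instance with $d=3$ and apply Theorem 1.2. Subset OCT is NP-hard, so the kernel can be reduced back to it in polynomial time. ∎

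## 4 Constructing a solution avoiding a specified vertex

*Proof of Lemma 2.3.* Let $\varepsilon:=1/(196\nu)$. Start with $O$ equal to the set of vertices of weight more than $\varepsilon$; there are at most $196\nu^2$ of them. We maintain a partition of $V(J)\setminus(O\cup\{z\})$ with no edges between distinct parts. Initially it has one part.

Suppose that two edges $e,f$ share a block of $J-O$, and that the lightest cycle $C$ through both has weight more than $1$. Such a cycle is found by a minimum-cost flow computation. Removing $e$ and $f$ from $C$ leaves two paths $P$ and $P'$, where $P$ has weight more than $1/2$. Split $P$ into consecutive subpaths $P_1,P_2,P_3$, each of weight at least $1/7$. The graph $C-z$ is connected, so it lies in one part $Y$.

We claim that $J[Y]$ has no two disjoint $P_1$–$P_3$ paths of total weight less than $1/7$. Otherwise, add them to $C-V(P_2)$. The resulting graph is lighter than $C$. Subdivide $e$ and $f$ in it. A single vertex separating the two subdivision vertices would have to lie on $P'$. But then it misses $P_1$, $P_3$ and one of the two added paths, so it does not separate them. By Menger's theorem there is a cycle through $e$ and $f$ that is lighter than $C$, a contradiction.

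It follows that $J[Y]$ has at most $14\nu$ disjoint $P_1$–$P_3$ paths. Take a separator of at most $14\nu$ vertices meeting all such paths, add it to $O$, and split the rest of $Y$ into the two sides. The separator has weight at most $1/14$, so both new parts have weight at least $1/14$. There are therefore at most $14\nu$ splits, and $|O|\le392\nu^2$.

Now let $e$ be an edge of a 2-connected block $Q$ of $J-O$, and let $u$ be an end of $e$. Every edge of $Q$ lies with $e$ on a cycle of weight at most $1$. So in a shortest-path tree of $Q$ rooted at $u$, all root paths have weight at most $1$.

Consider a value at $u$ that does not extend to a section of $Q$. When it is propagated along the tree, it fails at some edge $f$ of $Q$. Take a cycle of weight at most $1$ through $e$ and $f$, together with the root paths to the ends of $f$. This subgraph is 2-connected, has weight at most $3$, and excludes the value. The union of these at most $d$ subgraphs is a witness. If every value extends, any cycle of weight at most $1$ through $e$ is a witness. ∎

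*Proof of Theorem 1.4.* Run the doubling process on $G$, giving $z$ weight $0$. If every block of $G-O$ has a section, return $O$. Otherwise, select a witness from a block without a section. This witness is an obstruction.

Every vertex other than $z$ lies in at most $h$ selected witnesses. After $kh+1$ steps we can therefore report that no solution of size at most $k$ avoids $z$. Until then $\nu\le1+3dkh$, which gives the size bound. ∎

## 5 Bounding the number of patches

We use four reduction rules. We reject if $k<0$, and otherwise accept if $G$ is empty.

**Reduction Rule 1.** Delete an isolated vertex, or the edges of a block of $G$ that has a section.

**Reduction Rule 2.** Let $C$ be a component of $G-\{a,b\}$ with $|C|\ge2$ and $N(C)=\{a,b\}$, where $a\ne b$. If the edges incident with $C$ contain no obstruction, replace $C$ by one vertex $m$ so that the path $a,m,b$ has the type of $C^{ab}$.

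A nonempty type is realized by using it on $am$ and the identity on $mb$. The empty type is realized by the single labels $(1,1)$ and $(2,2)$.

**Reduction Rule 3.** If a vertex is known to lie in every solution of size at most $k$, delete it and decrease $k$ by one.

**Reduction Rule 4.** If a component $C$ of $G-U$ is backed up with respect to $U$, delete $C$.

**Lemma 5.1 (★).** *All four rules are safe.*

Put $\Delta:=2^{d^2+2}(k+2)^2+k+2$.

**Lemma 5.2.** *If Rule 1 does not apply, then in polynomial time we can reject, find an application of Rule 3 or Rule 4, or conclude that Theorem 1.3(1) holds.*

*Proof.* Every component of $G$ contains an obstruction, so we reject if there are more than $k$ components. In each component, run the algorithm of Fürer and Raghavachari [5]. It returns a spanning tree, say of maximum degree $\delta$, and a nonempty set $U$ of vertices of tree degree at least $\delta-1$. No edge of the graph joins two different components of the tree minus $U$.

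If always $\delta\le\Delta$, then $G-Y$ has at most $k+\Delta|Y|$ components for every $Y$, and we are done. Otherwise, counting tree edges shows that $G-U$ has at least $(\delta-3)|U|\ge(\Delta-2)|U|$ components.

If for some $u\in U$ more than $k$ of these components $C$ have an obstruction in $G[C\cup\{u\}]$, then Rule 3 applies to $u$. Otherwise, at least $(\Delta-2-k)|U|$ components satisfy the first condition for being backed up. For these components we verify the second condition one pair of neighbors at a time.

Suppose that each of them still has an unverified pair. Choose one such pair per component and view it as an edge of a multigraph on $U$. Take a bipartition of $U$ that cuts at least half of the edges. Among the cut edges, keep those whose links, read from left to right, have the most frequent type $\pi$. At least $2(k+2)^2|U|$ edges remain.

We claim that the ends of some remaining edge $ab$ are joined by $k+2$ further internally disjoint paths. This is clear if $k+3$ edges are parallel. Otherwise the underlying simple graph has average degree at least $4(k+2)$, and by Mader's theorem [4, Theorem 1.4.3] it has a $(k+3)$-connected subgraph. The edge and the paths can be found by flow computations.

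Replace the edges of these paths by their links. Each path becomes a union of $a$–$b$ paths of type $\pi\pi^{-1}\pi\cdots\pi=\pi$. Distinct edges come from distinct components, so this verifies the pair $ab$ for its component. After polynomially many repetitions some component has no unverified pair, and Rule 4 applies. ∎

*Proof of Theorem 1.3.* Apply Rules 1 and 2 and Lemma 5.2 exhaustively. Every reduction shrinks the graph. Use Theorem 1.4 to find a small solution $T_0$, or reject. For each $z\in T_0$, use it again to find a small solution $T_z$ avoiding $z$. If this fails, apply Rule 3 to $z$ and restart.

Let $T:=T_0\cup\bigcup_{z\in T_0}T_z$. For every vertex $z$, the set $T\setminus\{z\}$ contains $T_0$ or $T_z$. So $T$ is 1-redundant.

It remains to cover each component $C$ of $G-T$ by at most $5|T|$ patches. By Rule 1, $C$ has a neighbor in $T$. For each such neighbor $z$, let $\mathcal T_z$ be the minimal subtree of the block forest of $G[C]$ that contains $N(z)\cap C$. Either $\mathcal T_z$ is a single vertex, or its blocks together with $z$ form a 2-connected graph. That graph has a section by 1-redundancy. In both cases $\mathcal T_z$ gives a patch.

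Choose a vertex $r_z\in N(z)\cap C$ for each $z$, and let $\mathcal S$ be the minimal subtree containing all $r_z$. The subtree $\mathcal U:=\mathcal S\cup\bigcup_z\mathcal T_z$ contains all neighbors of $T$ in $C$. It also contains all blocks of $G[C]$, since any other block would be a block of $G$ with a section.

The tree $\mathcal S$ splits into at most $2|T|$ paths whose inner nodes have degree two and differ from all $r_z$. Each $\mathcal T_z$ meets such a path only in a prefix and a suffix. So the inner nodes that lie in no $\mathcal T_z$ form a subpath, and they have degree two in $\mathcal U$.

If this subpath contained three consecutive blocks, their union would be attached to the rest of $G$ only at its two end vertices, and Rule 2 would apply. Hence at most $4|T|$ blocks lie outside all $\mathcal T_z$. Each of them is a patch. ∎

## 6 Conclusions

We gave a randomized polynomial kernel for Subset OCT, and more generally for Block CSP Deletion over every fixed domain. The degree of the polynomial is large, and we did not try to optimize it.

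Several questions remain. Randomness enters only through Lemma 2.2. The deterministic method of [9] handles tuples with one element from each gammoid, whereas we need two. Can it be extended? Our kernel also does not preserve planarity or the parameter. By [15], a kernel that preserves planarity and increases the parameter only linearly would give a subexponential parameterized algorithm for planar Subset OCT. Finally, can Subset OCT be solved in time $2^{O(k)}n^{O(1)}$?

## A Additional proofs

### A.1 Proof of Lemma 2.1

Suppose that the enlarged graph has an obstruction $J$. It meets $C$. Let $N\subseteq U\setminus X$ be the set of its vertices outside $C$ that have an edge of $J$ to $C$. Since $J$ is 2-connected, the first condition for being backed up gives $|N|\ge2$. Moreover, every edge of $J$ lies on a path in $J$ between two distinct vertices of $N$ with no inner vertex in $N$. The interior of such a path lies in $C$ or avoids $C$.

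For distinct $a,b\in N$, two of the $k+2$ unions of paths avoid $X$. Together they form a 2-connected graph $J_{ab}$. The union of $J-C$ and all the graphs $J_{ab}$ is 2-connected and lies in $G-C-X$, so it has a section $\alpha$. Since the types agree, each link $C^{ab}$ has a section $\alpha_{ab}$ that equals $\alpha$ at $a$ and $b$.

We show that these sections agree at every common vertex $u\in C$. First let $u$ lie in $C^{ab}$ and $C^{ab'}$. The link $C^{ab}$ plus an extra edge $ab$ is a block of the graph formed by $G[C]$, its edges to $a$ and $b$, and that extra edge. Hence every $a$–$u$ path with interior in $C$ lies in $C^{ab}$, and likewise in $C^{ab'}$. Propagating $\alpha(a)$ along one such path gives $\alpha_{ab}(u)=\alpha_{ab'}(u)$.

Now let $u$ lie in $C^{ab}$ and $C^{a'b'}$, where the two pairs are disjoint. Take an $a'$–$b'$ path through $u$ with interior in $C$. Follow a path from $a$ through $C$ until it first meets that path. This shows that $u$ lies in $C^{aa'}$ or $C^{ab'}$, and we apply the previous case twice.

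Thus $\alpha$ and the sections $\alpha_{ab}$ combine into a section of $J$, a contradiction. ∎

### A.2 Proof of Proposition 3.3

Let $e\ne f$ be live edges at a vertex $u\notin X$. Suppose that they are joined by a sequence of live edges in which consecutive edges share a vertex outside $X\cup\{u\}$. Then $e$ and $f$ lie on a common cycle of $L-X$, so they agree at $u$.

Split any chain of related edges at the steps that use $u$. The preceding observation then shows that a piece has a single value at $u$. Distinct pieces have distinct values at $u$ by definition.

A shortest cycle of the incidence graph would give such a sequence between edges of two distinct pieces at a vertex $u$. These edges would be related, a contradiction. So the incidence graph is a forest.

By (C1), each cycle of $L-X$ lies in one piece, and hence so does each 2-connected subgraph. Finally, suppose that a path between two vertices of a piece $P$ leaves $P$. Then one of its subpaths outside $P$ forms a cycle with a path in $P$, which is impossible. ∎

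### A.3 Safeness of the reduction rules

*Proof of Lemma 5.1.* Rule 1 deletes no edge of an obstruction. Rule 3 is immediate. Rule 4 is safe by Lemma 2.1, since all neighbors of $C$ lie in $U$.

Consider Rule 2. Every obstruction that meets $C$ contains $a$ and $b$. So a solution that meets $C$ can use $a$ in place of its vertices in $C$. The same holds for $m$ in the reduced graph. It therefore suffices to compare sets $X$ that avoid $C$ and $m$.

An obstruction meeting $C$ consists of a subgraph of $C^{ab}$ and a union $J$ of $a$–$b$ paths outside $C$. If it avoids $X$, then $J\cup C^{ab}$ is also an obstruction avoiding $X$. The link $C^{ab}$ and the path $a,m,b$ have the same type. Hence $J\cup C^{ab}$ is an obstruction if and only if $J$ together with that path is one. So $X$ is a solution before the reduction exactly when it is a solution afterwards. ∎
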